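\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ty}[1]{\langle #1\rangle}
\newcommand{\pair}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[A Short Proof of KZB]{A Short Proof of the Kontsevich-Zorich-Boissy Classification of Rauzy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extended Rauzy Classes were classified by Kontsevich and Zorich, and Rauzy Classes by Boissy. We give a short, self-contained and combinatorial proof of both theorems, including marked points and the exceptions in low genus. A standard permutation is viewed as two long cycles, which Rauzy Induction allows us to multiply simultaneously by $3$-cycles. An extremal argument shows that the successor of one letter can be prescribed. Deleting this letter bounds the number of classes by induction, and explicit permutations attain the bound.
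\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rauzy's induction on Interval Exchange Transformations \cite{Rau} divides the irreducible permutations into Rauzy Classes. Inducing from both ends gives the coarser Extended Rauzy Classes. Through the work of Veech \cite{Vee}, the latter correspond to the connected components of strata of Abelian differentials. Kontsevich and Zorich \cite{KZ} proved that a component is determined by
\begin{enumerate}
\item the orders of the zeros, and
\item hyperellipticity and, where it is defined, the parity of the spin structure.
\end{enumerate}
Boissy \cite{Boi12} proved that a Rauzy Class is determined by these data together with the order of one marked zero.

Several other proofs are known. Fickenscher \cite{Fic} gave a combinatorial one, in which a catalogue of sequences of \emph{switch moves} brings each permutation to a normal form. It also uses a separate theorem, that switch moves connect all standard permutations of a class. De Mourgues and Sportiello \cite{DS} gave an independent combinatorial proof. De Mourgues \cite{DM} gave a third, by an induction that deletes letters and carries along normal forms and a monodromy problem for labels. Recently Apisa and Aygun \cite{AA} reproved the Kontsevich-Zorich theorem, as part of a classification for $k$-differentials, using the multiscale compactification.

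The proof below only counts. It needs no reduction to normal form, no computation of monodromy and no description of the hyperelliptic classes. The base cases of its induction have at most four letters, and the induction uses one explicit sequence of moves, of length two. No result from the literature is assumed.

Most of the tools are not new. Switch moves, piece-wise order reversing permutations and their five Types come from \cite{Fic}. The cycle invariant goes back to \cite{Vee}, and we use the quadratic form as in \cite{Fic,DS}. The encoding of standard permutations by two long cycles appears in \cite{Zor,Del}. Lifting moves from a smaller alphabet is used in \cite{AV,Fic,DM}, and splitting and merging cycles has geometric counterparts in \cite{KZ,AA}. Our test for hyperellipticity adapts the known division of graphs, under changes of basis over $\ZZ_2$, into line graphs and graphs that contain $E_6$ up to equivalence \cite{Sev,Cuy}. What we add is Theorem \ref{ThmSuccessor} and the count that it makes possible.

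\subsection{Outline of Paper}
Section \ref{SecBackground} defines three invariants: a list $\cP$ that records the orders of the zeros, a number $\cM$ that records the marked zero, and a \emph{kind} $\cK$. It then translates standard permutations into pairs of long cycles. Section \ref{SecSuccessor} shows that the successor of a letter can be prescribed within a class, and deduces a recursive bound on the number of classes. Section \ref{SecKZB} solves the recursion and exhibits as many classes as the bound allows. This proves Theorem \ref{ThmMain}: \emph{$(\cP,\cM,\cK)$ classifies Rauzy Classes and $(\cP,\cK)$ classifies Extended Rauzy Classes}, and the values that occur are those of Table \ref{Tab}. The formulation by Types in \cite{Fic} follows as Corollary \ref{CorTypes}.

\section{Background and Definitions}\label{SecBackground}

Capital letters inside a row or a cycle stand for words, which may be empty, and $\overline W$ is the reverse of the word $W$. Permutations are composed from right to left. To \emph{delete} a letter from a permutation is to erase it from the cycle notation.

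\subsection{Rauzy Classes and Extended Rauzy Classes}

Let $\cA$ be a finite alphabet with $\#\cA\ge2$. A \emph{pair} $\pp$ consists of a top row and a bottom row, each listing every letter of $\cA$ once. It is \emph{irreducible} if for no $0<k<\#\cA$ do the first $k$ letters of the two rows form the same set. All pairs below are irreducible.

Let $\alpha$ and $\beta$ be the last letters of the top and bottom rows. The \emph{Rauzy Move} of type $0$ removes $\beta$ from the bottom row and reinserts it just after $\alpha$. Thus it rotates the part of the bottom row that follows $\alpha$. By repeating it we can bring any letter of that part to the end, and we can undo it. It preserves irreducibility, because a proper common initial set of the two rows would lie to the left of $\alpha$, where nothing changes. The move of type $1$ is the same with the rows exchanged. A \emph{Left Rauzy Move} reverses both rows, applies a Rauzy Move and reverses both rows again.

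A \emph{Rauzy Class} is an equivalence class of pairs under Rauzy Moves and renaming of letters. An \emph{Extended Rauzy Class} allows Left Rauzy Moves as well. These are the non-labeled classes of \cite{Fic}, that is, classes of permutations. A pair is \emph{standard} if it has the form
\begin{equation}\label{EqStandard}
\pp=\pair{a\;U\;z}{z\;V\;a}.
\end{equation}

\begin{prop}[Rauzy]\label{PropStandard}
There is a standard pair in every Rauzy Class.
\end{prop}

\begin{proof}
Consider the position of $\alpha$ in the bottom row and that of $\beta$ in the top row. Choose a pair in the class for which the smaller of these, $m$, is least. By symmetry, let $m$ be the position of $\alpha$. If $m>1$, irreducibility gives a letter whose position is less than $m$ on top and at least $m$ on the bottom. It is not $\alpha$, and rotating it to the end of the bottom row contradicts our choice. So $m=1$, and rotating the first top letter to the end of the bottom row gives a standard pair.
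\end{proof}

\subsection{Invariants}

\begin{defn}
Add a new symbol $\circ$ at the start of both rows of $\pp$, and read the rows as cycles $S$ (top) and $T$ (bottom). Let $\sigma_\pp$ be $ST^{-1}$ with $\circ$ deleted, and let $a$ be the first letter of the top row. Then $\cM_\pp$ is the length of the cycle of $\sigma_\pp$ through $a$, and $\cP_\pp$ is the unordered list of cycle lengths of $\sigma_\pp$ after $a$ is deleted.
\end{defn}

Let $L(b,c)\in\ZZ_2$ be $1$ if the letters $b,c$ occur in opposite orders in the two rows, and $0$ otherwise. Let $Q$ be the quadratic form on $\ZZ_2^\cA$ that equals $1$ on each basis vector $e_b$ and has bilinear form $L$. We put
\[
G_\pp=\sum_{v\in\ZZ_2^\cA}(-1)^{Q(v)},\qquad\text{where}\quad Q(v)=\sum_b v_b+\sum_{\{b,c\}}L(b,c)\,v_bv_c .
\]

\begin{defn}
The pair $\pp$ is \emph{hyperelliptic} if one can assign to each letter $b$ a two-element set $f(b)$, repetitions allowed, so that
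\[
L(b,c)\equiv\#\big(f(b)\cap f(c)\big)\pmod 2\qquad\text{for all }b,c.
\]
The \emph{kind} $\cK_\pp$ is the symbol $\hyp$ if $\pp$ is hyperelliptic. Otherwise it is the sign $-$, $0$ or $+$ of $G_\pp$.
\end{defn}

\begin{prop}\label{PropInvariant}
The values $\cP$ and $\cK$ are constant on Extended Rauzy Classes, and $\cM$ is constant on Rauzy Classes.
\end{prop}

\begin{proof}
Renaming changes nothing. Consider a move of type $0$ that changes the pair. Let $y$ follow $\alpha$, and let $y'$ precede $\beta$, in the bottom row. The move alters $ST^{-1}$ only at $y$, $\beta$ and $\circ$:
\[
\begin{array}{lll}
\text{before:}& y\mapsto\circ\mapsto S(\beta),& \beta\mapsto S(y'),\\
\text{after:}& y\mapsto S(\beta),& \beta\mapsto\circ\mapsto S(y').
\end{array}
\]
So $\sigma_\pp$ is unchanged. Exchanging the rows inverts $\sigma_\pp$, so the same holds for type $1$. Neither move changes $a$, and hence both preserve $\cP$ and $\cM$.

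Reversing the rows replaces $ST^{-1}$ by $S^{-1}T=S^{-1}(ST^{-1})^{-1}S$. The conjugating map $S^{-1}$ sends $\{\circ,a\}$ to $\{\alpha,\circ\}$, and $\alpha$ is the new first top letter. So reversal preserves $\cP$, and therefore so do Left Rauzy Moves.

Neither reversing nor exchanging the rows changes $L$, so for $\cK$ we need only consider a move of type $0$. There $\beta$ passes exactly those $c\neq\beta$ with $L(\alpha,c)=1$. Hence $L(\beta,c)$ is replaced by $L(\beta,c)+L(\alpha,c)$ for $c\ne\beta$, and the values not involving $\beta$ stay the same. Since $L(\alpha,\beta)=1$, we have $Q(e_\alpha+e_\beta)=1$. So the new form is the old one written in the basis where $e_\alpha+e_\beta$ replaces $e_\beta$, and $G_\pp$ is unchanged. If $\pp$ is hyperelliptic, then $f(\alpha)$ and $f(\beta)$ share exactly one element. Replacing $f(\beta)$ by their symmetric difference shows that the new pair is hyperelliptic. The converse holds because the move is undone by repeating it.
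\end{proof}

\subsection{Cyclic Pairs and the Switch Move}

A \emph{cyclic pair} on a finite non-empty set $X$ is a pair $\dd=(s,t)$ of permutations of $X$, each consisting of a single cycle. We call $s$ and $t$ its top and bottom rows, and set $\sigma_\dd=st^{-1}$. This permutation is even, so it has an even number of cycles of even length.

Let $\gamma=(x\;y\;w)$ be a $3$-cycle. If $x,y,w$ occur in this cyclic order in $s$, then
\begin{equation}\label{EqSwitch}
s=(x\;A\;y\;B\;w\;C)\quad\text{and}\quad s\gamma=(x\;B\;w\;A\;y\;C).
\end{equation}
If they occur in the opposite order, $s\gamma$ has three cycles.

\begin{defn}
The \emph{switch} $\gamma=(x\;y\;w)$ replaces $(s,t)$ by $(s\gamma,t\gamma)$. It is allowed when the result is a cyclic pair, that is, when $x,y,w$ occur in this cyclic order in both rows. Cyclic pairs connected by switches are \emph{equivalent}.
\end{defn}

A switch preserves $\sigma_\dd$ and is undone by the switch $\gamma^{-1}$. We call $\dd$ \emph{rigid} if $t=s^{-1}$. A rigid pair allows no switch, so it is equivalent only to itself.

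To the standard pair \eqref{EqStandard} we associate the cyclic pair $\dd=\big((z\;U),(z\;V)\big)$ on $\cA\setminus\{a\}$, with $z$ as its \emph{marked letter}. Conversely, a cyclic pair with a marked letter determines a standard pair, up to the name of $a$.

\begin{lem}\label{LemDictionary}
Let the standard pair $\pp$ correspond to $\dd$ with marked letter $z$.
\begin{enumerate}
\item[(i)] $\cP_\pp$ is the cycle type of $\sigma_\dd$, and $\cM_\pp-1$ is the length of the cycle through $z$.
\item[(ii)] Replacing $\dd$ by an equivalent pair does not change the Rauzy Class.
\item[(iii)] Marking another letter does not change the Extended Rauzy Class.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $S=(\circ\;a\;U\;z)$ and $T=(\circ\;z\;V\;a)$. If $V$ is empty, then $\sigma_\pp=(z\;a)$. Otherwise let $v$ be the first letter of $V$. Then $ST^{-1}$ sends $z\mapsto a\mapsto\sigma_\dd(z)$ and $v\mapsto\circ\mapsto\sigma_\dd(v)$, and agrees with $\sigma_\dd$ elsewhere. In both cases $\sigma_\pp$ is $\sigma_\dd$ with $a$ inserted after $z$.

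(ii) A switch $(z\;b\;c)$ is carried out by four rotations, labeled here by their types:
\begin{multline*}
\pair{a\,A\,b\,B\,c\,C\,z}{z\,D\,b\,E\,c\,F\,a}\xrightarrow{0}
\pair{a\,A\,b\,B\,c\,C\,z}{z\,E\,c\,F\,a\,D\,b}\xrightarrow{1}
\pair{a\,A\,b\,C\,z\,B\,c}{z\,E\,c\,F\,a\,D\,b}\\
\xrightarrow{0}\pair{a\,A\,b\,C\,z\,B\,c}{z\,E\,c\,D\,b\,F\,a}\xrightarrow{1}
\pair{a\,B\,c\,A\,b\,C\,z}{z\,E\,c\,D\,b\,F\,a}.
\end{multline*}
Now let $(x\;y\;w)$ be a switch that does not involve $z$. Its letters cut each row into three arcs, and $z$ lies in one arc of each row. After permuting the names $x,y,w$ cyclically, we may assume that in neither row does $z$ lie in the arc from $x$ to $y$. Then the switch $(x\;y\;z)$ is allowed. Since $(x\;y\;w)=(x\;y\;z)(y\;w\;z)$, following it by $(y\;w\;z)$ gives the desired cyclic pair, so this second switch is allowed too. Both involve $z$.

(iii) Rauzy Moves of type $0$, followed by Left Rauzy Moves that rotate the top row, give
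\[
\pair{a\,A\,b\,B\,z}{z\,D\,b\,E\,a}\longrightarrow
\pair{a\,A\,b\,B\,z}{z\,E\,a\,D\,b}\longrightarrow
\pair{b\,B\,a\,A\,z}{z\,E\,a\,D\,b}.
\]
Up to renaming, the last pair corresponds to $\big((b\;B\;z\;A),(b\;E\;z\;D)\big)=\dd$ with $b$ marked.
\end{proof}

\subsection{Adding and Removing Letters}

Let $F(\sigma)$ be the set of cyclic pairs $\dd$ with $\sigma_\dd=\sigma$. Write $\dd\setminus p$ for the result of deleting the letter $p$ from both rows.

\begin{lem}\label{LemLift}
Let $p,x$ and $y=\sigma(x)$ be letters with $x\neq p\neq y$. Let $\sigma'$ be the permutation $(p\;y)\,\sigma\,(p\;x)$, which fixes $p$, regarded as a permutation of $X\setminus\{p\}$. Then deleting $p$ is a bijection from $\{(s,t)\in F(\sigma):t(p)=x\}$ to $F(\sigma')$. Its inverse, the \emph{lift}, sends equivalent pairs to equivalent pairs.
\end{lem}

\begin{proof}
In $F(\sigma)$, the condition $t(p)=x$ implies $s(p)=y$. The lift inserts $p$ just before $y$ on top and just before $x$ on the bottom. In other words, it sends $(s',t')$ to $\big((p\;y)s',(p\;x)t'\big)$. This formula gives the relation between $\sigma$ and $\sigma'$, and it commutes with multiplication by a $3$-cycle on the right.
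\end{proof}

In cycle notation, $\sigma'$ is obtained from $\sigma$ in one of the following ways:
\begin{equation}\label{EqSplitMerge}
(p\;A\;x\;B)\ \longmapsto\ (A\;x)(B),\qquad\qquad (p\;A)(x\;B)\ \longmapsto\ (A\;B\;x).
\end{equation}
In the first, $B$ is non-empty because $y\neq p$. It \emph{splits} a cycle of length $i+j+1$ into cycles of lengths $i$ and $j$, and any $i,j\ge1$ can be obtained by a choice of $p$ and $x$. The second \emph{merges} cycles of lengths $k$ and $\ell$ into one of length $k+\ell-1$.

\subsection{Piece-wise Order Reversing Pairs}

The standard pair \eqref{EqStandard} is \emph{piece-wise order reversing} if $U=U_1\cdots U_j$ and $V=\overline{U_1}\cdots\overline{U_j}$ for some $j\ge0$ and non-empty words $U_i$. These words are its \emph{blocks}. A block of size $m$ is an \emph{$m$-block}, and it is \emph{large} if $m\geq2$.

\begin{lem}\label{LemBlocks}
Let $\pp$ be piece-wise order reversing.
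\begin{enumerate}
\item[(i)] Let $m_1,\dots,m_{r-1}$ be the sizes of the blocks of odd size, from left to right, and put $m_0=m_r=1$. These blocks leave $r$ gaps in $U$. Let $n_i$ be the number of letters in the $i$th gap. Then
\[
\cP_\pp=\{k_1,\dots,k_r\}\ \text{ and }\ \cM_\pp=k_r+1,\quad\text{where }\ k_i=n_i+\frac{m_{i-1}+m_i}{2}.
\]
\item[(ii)] $\pp$ is hyperelliptic if and only if it has at most one large block.
\item[(iii)] $G_\pp=-2\prod_i g_{\#U_i}$, where $g_1=g_2=2$, $g_3=0$, $g_4=-4$ and $g_5=-8$, and in general $g_m=\sum_{h}\binom mh(-1)^{\binom h2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In the cyclic pair $\dd$, regard $z$ as one more $1$-block. Let $u_1\cdots u_m$ be a block, and let $u_{m+1}$ and $u_0$ be the first and last letters of the cyclically next block. Then $\sigma_\dd(u_i)=u_{i+2}$ for $0\le i<m$. So an orbit that enters the block from the left, at $u_1$, visits its letters of odd index. An orbit that enters from the right, coming from $u_0$, visits those of even index. It leaves to the left if it reaches $u_m$, and to the right if it reaches $u_{m+1}$. Thus orbits pass through blocks of even size and turn back at blocks of odd size.

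Each gap therefore gives one cycle. It contains the $n_i$ letters of the gap, $(m_{i-1}-1)/2$ letters of the block on its left and $(m_i+1)/2$ letters of the block on its right. The last gap gives the cycle through $z$. Now apply Lemma \ref{LemDictionary}(i).

(ii) Suppose there is at most one large block. Take $f(b)=\{a,z\}$ for the letters of $1$-blocks, and $f(b)=\{\circ,b\}$ for all other letters, including $a$ and $z$. This assignment has the required property.

Conversely, suppose $f$ exists. As $L(a,z)=1$, we may write $f(a)=\{0,1\}$ and $f(z)=\{0,2\}$. Any other letter $b$ has $L(a,b)=L(z,b)=1$, so $f(b)$ is $\{1,2\}$ or $\{0,i\}$ with $i\ne1,2$. In the first case $L(b,c)=0$ for all $c$ in $U$. So letters of large blocks have sets of the second form, and for two such letters $L(b,c)=0$ exactly when $f(b)=f(c)$. If $c\neq c'$ lay in one large block and $b$ in another, we would get $f(c)=f(b)=f(c')$, contrary to $L(c,c')=1$.

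(iii) The plane spanned by $e_a$ and $e_z$ contributes the factor $1-3=-2$. Its orthogonal complement has the basis $e'_b=e_b+e_a+e_z$, for $b$ in $U$. We have $Q(e'_b)=0$, and $e'_b$ pairs with $e'_c$ to $L(b,c)$. So different blocks are orthogonal, and $Q=\binom h2$ on a sum of $h$ distinct basis vectors from one block.
\end{proof}

\section{Prescribing a Successor in Each Class}\label{SecSuccessor}

Lemma \ref{LemLift} controls the pairs in which $x$ follows $p$ in the bottom row. We now show that every class which is not rigid contains such a pair.

\begin{thm}\label{ThmSuccessor}
Suppose that $\sigma$ has no fixed point and that $\dd\in F(\sigma)$ is not rigid. Let $p,x$ be letters with $x\neq p$ and $\sigma(x)\ne p$. Then $\dd$ is equivalent to a pair $(s,t)$ with $t(p)=x$.
\end{thm}

\begin{proof}
Put $y=\sigma(x)$, and write all rows starting from $p$. Among the pairs equivalent to $\dd$, choose $(s,t)$ with $y$ as far to the left as possible in the top row. Let $q=s^{-1}(y)=t^{-1}(x)$. We must show that $q=p$, so suppose not. Since $x,y\neq p$, the letter just to the right of $q$ is $y$ on top and $x$ on the bottom.

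\textbf{Case 1:} \emph{Some letter $r$ is to the right of $q$ in both rows.} The switch $(p\;q\;r)$ puts $y$ just after $p$, contrary to our choice.

\textbf{Case 2:} \emph{Case 1 fails, and some $r\ne p$ is to the left of $q$ in both rows.} Write $s=(p\;A\;r\;B\;q\;y\;C)$. As Case 1 fails, $y$ is to the left of $q$ in the bottom row. If the bottom order is $p,r,y,q$, the switch $(p\;r\;y)$ turns $s$ into $(p\;B\;q\;y\;A\;r\;C)$. If it is $p,y,r,q$, the switch $(r\;q\;y)$ turns $s$ into $(p\;A\;r\;y\;B\;q\;C)$. Either way $y$ has moved to the left, contrary to our choice.

\textbf{Case 3:} \emph{Both cases fail.} Then
\[
s=(p\;A\;q\;B),\qquad t=(p\;B'\;q\;A'),
\]
where $A'$ and $B'$ are rearrangements of $A$ and $B$. It suffices to reach a pair in which $q$ has the same successors and some letter is to the right of $q$ in both rows, for then the switch of Case 1 puts $y$ just after $p$. This goal is symmetric under exchanging the rows together with $x$ and $y$. As $(s,t)$ is not rigid, we may therefore assume that $B'\neq\overline B$.

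Then some two consecutive letters $b\,c$ of $B$ occur in the same order in $B'$. Since $\sigma(t(b))=s(b)=c$ and $\sigma$ has no fixed point, the letter $r=t(b)$ is not $c$. So $r$ lies between $b$ and $c$ in $B'$. Also $x$ lies in $A$. The switch $(x\;b\;c)$ is thus allowed, and its effect is
\[
\begin{array}{lcl}
(p\;A_1\;x\;A_2\;q\;B_1\;b\;c\;B_2)&\longmapsto&(p\;A_1\;x\;c\;A_2\;q\;B_1\;b\;B_2),\\[2pt]
(p\;C_1\;b\;r\;C_2\;c\;C_3\;q\;x\;C_4)&\longmapsto&(p\;C_1\;b\;C_3\;q\;x\;r\;C_2\;c\;C_4).
\end{array}
\]
The switch does not involve $q$, so the successors of $q$ are unchanged. The letter $r$ belongs to $B_1$ or $B_2$, so it is now to the right of $q$ in both rows.
\end{proof}

We turn this into a bound. Let $\kappa$ be either the identity or a cycle of $\sigma$ of length at least $2$. Renaming letters by $\kappa$, which sends $(s,t)$ to $(\kappa s\kappa^{-1},\kappa t\kappa^{-1})$, preserves $F(\sigma)$ and respects switches. Let $\nu(\sigma,\kappa)$ be the number of classes in $F(\sigma)$ under switches and renaming by $\kappa$. Let $\rho(\sigma,\kappa)$ be the number of these classes that consist of rigid pairs. Clearly $\nu(\sigma,\kappa)\le\nu(\sigma,\id)$.

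\begin{cor}\label{CorRecursion}\leavevmode
\begin{enumerate}
\item[(i)] If $\#X\geq2$ and $\sigma'$ is obtained from $\sigma$ by deleting a fixed point, then $\nu(\sigma,\kappa)\le\nu(\sigma',\kappa)$.
\item[(ii)] If $\sigma$ has no fixed point and $\sigma'$ is obtained by splitting or merging cycles other than $\kappa$, as in \eqref{EqSplitMerge}, then
\[
\nu(\sigma,\kappa)\le\rho(\sigma,\kappa)+\nu(\sigma',\kappa).
\]
\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $p$ be the fixed point, and fix any $x\neq p$. The permutation $\sigma'$ of Lemma \ref{LemLift} is then $\sigma$ with $p$ deleted. In any $\dd\in F(\sigma)$, the letter $p$ has the same predecessor $q$ in both rows. For every other letter $r$, the switch $(q\;p\;r)$ is allowed, and it just moves $p$ to the place after $r$ in both rows. So we can arrange that $t(p)=x$ without changing $\dd\setminus p$. By Lemma \ref{LemLift}, the equivalence class of $\dd\setminus p$ determines that of $\dd$. Finally, deleting $p$ commutes with renaming by $\kappa$.

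(ii) By Theorem \ref{ThmSuccessor}, each pair in $F(\sigma)$ that is not rigid is equivalent to a lift from $F(\sigma')$. The lift respects equivalence. It commutes with renaming by $\kappa$, because $\kappa$ fixes $p$, $x$ and $y$.
\end{proof}

\begin{lem}\label{LemRigid}
Suppose that $\sigma$ has no fixed point.
\begin{enumerate}
\item[(i)] $\rho(\sigma,\kappa)=0$ unless the cycle type of $\sigma$ is $\{k\}$ with $k$ odd, or $\{k,k\}$.
\item[(ii)] $\rho(\sigma,\kappa)\le1$ for type $\{k\}$, and also for type $\{k,k\}$ if $\kappa\neq\id$.
\item[(iii)] For types $\{3\}$ and $\{2,2\}$, every pair in $F(\sigma)$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
A rigid pair has $\sigma=s^2$, which gives (i). For type $\{k\}$ with $k$ odd we must have $s=\sigma^{(k+1)/2}$. For type $\{k,k\}$, the row $s$ alternates between the two cycles of $\sigma$, so it is determined by $s(b)$ for one letter $b$ outside $\kappa$. Renaming by $\kappa$ replaces $s(b)$ by $\kappa(s(b))$, and (ii) follows. For (iii), the absence of fixed points means that $t(b)\neq s(b)$ for all $b$. Among the two cycles on three letters, or the six on four letters, only $t=s^{-1}$ has this property.
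\end{proof}

\section{Proof of the Kontsevich-Zorich-Boissy Classification}\label{SecKZB}

Call a non-empty list $\cP$ of positive integers \emph{admissible} if the number of its even entries is even. Let $\cP^\circ$ be $\cP$ with all entries $1$ removed.

\begin{table}[ht]
\[
\begin{array}{l|l}
\cP^\circ & \text{kinds}\\ \hline
\emptyset,\ \{3\},\ \{2,2\} & \hyp\\
\{5\},\ \{3,3\} & \hyp,\ -\\
\{k\}\text{ with $k\ge7$ odd},\ \{k,k\}\text{ with $k\ge5$ odd} & \hyp,\ -,\ +\\
\{k,k\}\text{ with $k\ge4$ even} & \hyp,\ 0\\
\text{any other list with only odd entries} & -,\ +\\
\text{any other list with an even entry} & 0
\end{array}
\]
\caption{The kinds that occur for an admissible list $\cP$.}\label{Tab}
\end{table}

\begin{thm}\label{ThmMain}\leavevmode
\begin{enumerate}
\item[(a)] Two irreducible pairs are in the same Rauzy Class if and only if they have the same $\cP$, $\cM$ and $\cK$.
\item[(b)] Two irreducible pairs are in the same Extended Rauzy Class if and only if they have the same $\cP$ and $\cK$.
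\item[(c)] A triple $(\cP,\cM,\cK)$ occurs if and only if $\cP$ is admissible, $\cM-1$ is an entry of $\cP$, and Table \ref{Tab} lists $\cK$ for $\cP$.
\end{enumerate}
\end{thm}

\begin{remark}
In the language of surfaces, which we do not use, an entry $k$ of $\cP$ is a zero of order $k-1$, so that entries $1$ are marked points. The kinds $-$ and $+$ are the non-hyperelliptic components of odd and even spin parity; see \cite{Zor,Del}.
\end{remark}

Let $N(\cP)$ be the number of kinds that Table \ref{Tab} lists for $\cP$. We show that there are at most $N(\cP)$ Rauzy Classes with given $\cP$ and $\cM$, and then that all the listed kinds occur.

\subsection{There Are at Most $N(\cP)$ Classes}

The plan is to split off a $2$-cycle from $\sigma$ and keep it while the other cycles are shortened.

\begin{lem}\label{LemTwoCycle}
Suppose that $\sigma$ has a $2$-cycle $\delta$. Then $\nu(\sigma,\kappa)\le1$ for every cycle $\kappa$ of $\sigma$ of even length. In particular, taking $\kappa=\delta$, we get $\nu(\sigma,\id)\le2$.
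\end{lem}

\begin{proof}
We use induction on $\#X$. We may assume that $\sigma$ is even, since otherwise $F(\sigma)$ is empty. By Corollary \ref{CorRecursion}(i) we may assume that it has no fixed point.

First let $\kappa$ have length $2$, so that we may take $\delta=\kappa$. If $\sigma$ has type $\{2,2\}$, Lemma \ref{LemRigid} gives the claim. Otherwise $\rho(\sigma,\delta)=0$, and besides $\delta$ there is either a cycle of length at least $3$, which we split, or two cycles, which we merge. Corollary \ref{CorRecursion}(ii) completes the induction.

Now let $\kappa$ have length $k\ge4$. Again $\rho(\sigma,\kappa)=0$. If there are cycles other than $\kappa$ and $\delta$, then by parity they are not a single $2$-cycle, and we split or merge them as before. This leaves the case $\sigma=\kappa\delta$. Let $W$ be a word of length $k-4$, and consider the cyclic pair $\dd$ with rows
\[
s=(p\;\;u\,v\,W\;\;b\,q\,c),\qquad t=(p\;\;\overline W\,v\,u\;\;c\,q\,b).
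\]
With $p$ marked, it has a $(k-2)$-block and a $3$-block. By Lemma \ref{LemBlocks}(i), $\sigma_\dd$ has type $\{k,2\}$, and its $2$-cycle is visibly $(p\;q)$. So we may name the letters so that $\sigma_\dd=\sigma$ and $\delta=(p\;q)$. The switch $(p\;u\;q)$ followed by the switch $(q\;v\;b)$ gives
\[
\begin{array}{lclcl}
s&\longmapsto&(p\;v\;W\;b\;q\;u\;c)&\longmapsto&(q\;\;W\,b\,u\;\;c\,p\,v),\\[2pt]
t&\longmapsto&(p\;c\;q\;\overline W\;v\;u\;b)&\longmapsto&(q\;\;u\,b\,\overline W\;\;v\,p\,c).
\end{array}
\]
The result has the same block form as $\dd$. So it is $\dd$ renamed by a permutation $\theta$ that exchanges $p$ and $q$. Switches preserve $\sigma$, so $\theta$ commutes with $\sigma$, and hence $\theta=\kappa^i\delta$ for some $i$. Therefore $\dd$ renamed by $\delta$ is equivalent to $\dd$ renamed by $\kappa^{-i}$. By the first part, every pair in $F(\sigma)$ is equivalent to $\dd$ or to $\dd$ renamed by $\delta$. So $\nu(\sigma,\kappa)=1$.
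\end{proof}

\begin{prop}\label{PropUpper}
For given values of $\cP$ and $\cM$, with $\cP$ admissible and $\cM-1$ an entry of $\cP$, there are at most $N(\cP)$ Rauzy Classes.
\end{prop}

\begin{proof}
Fix a permutation $\sigma$ of cycle type $\cP$ and a letter $z$ on a cycle of length $\cM-1$. By Proposition \ref{PropStandard} and Lemma \ref{LemDictionary}(i), each class in question contains the standard pair of some $\dd\in F(\sigma)$ with $z$ marked. If $\kappa$ fixes $z$, renaming $\dd$ by $\kappa$ only renames this standard pair. So by Lemma \ref{LemDictionary}(ii) there are at most $\nu(\sigma,\kappa)$ classes.

We choose $\kappa$ as follows. If $\sigma$ has cycles of even length, it has at least two, and $\kappa$ is one that avoids $z$. If $\cP^\circ=\{k,k\}$ with $k$ odd, $\kappa$ is a $k$-cycle that avoids $z$. Otherwise $\kappa=\id$. It remains to show that $\nu(\sigma,\kappa)\le N(\cP)$, and $z$ plays no further role.

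If $\cP^\circ=\emptyset$, Corollary \ref{CorRecursion}(i) reduces us to one letter, where the claim is trivial. Otherwise it allows us to assume that $\cP=\cP^\circ$. By Lemma \ref{LemRigid}, $\rho=\rho(\sigma,\kappa)$ is at most $1$, and it is $0$ unless the table lists $\hyp$. We now apply Corollary \ref{CorRecursion}(ii).

\textbf{Case 1:} \emph{$\cP$ is $\{3\}$ or $\{2,2\}$.} All pairs are rigid, so $\nu(\sigma,\kappa)\le1$.

\textbf{Case 2:} \emph{$\cP$ is $\{5\}$ or $\{3,3\}$.} A split gives $\sigma'$ of type $\{3,1\}$ or $\{3,1,1\}$. By Corollary \ref{CorRecursion}(i) and Case 1, $\nu(\sigma',\id)\le1$. So $\nu(\sigma,\kappa)\le2$.

\textbf{Case 3:} \emph{$\cP$ is any other list with an even entry.} If $2$ is an entry, Lemma \ref{LemTwoCycle} gives $\nu(\sigma,\kappa)\le1$. If not, some cycle other than $\kappa$ has even length $\ell\geq4$. Split it into lengths $2$ and $\ell-3$. Lemma \ref{LemTwoCycle} gives $\nu(\sigma,\kappa)\le\rho+1$.

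\textbf{Case 4:} \emph{$\cP$ is any other list with an entry $\ell\ge5$.} All entries are odd. Split an $\ell$-cycle other than $\kappa$ into lengths $2$ and $\ell-3$. Lemma \ref{LemTwoCycle} gives $\nu(\sigma,\kappa)\le\rho+2$.

\textbf{Case 5:} \emph{$\cP$ consists of three or more $3$'s.} Here $\rho=0$ and $\kappa=\id$. A merge gives type $\{5,3,\dots,3\}$, for which also $\rho=0$ and $\kappa=\id$. Case 4 gives $\nu(\sigma,\kappa)\le2$.
\end{proof}

\subsection{Every Listed Kind Occurs}

We take our examples from the five Types of \cite{Fic}. A \emph{chain} of a piece-wise order reversing pair is a maximal run of large blocks. The pair has Type $\Ty1$ if it has at most one large block. If it has at least two, then it has
\begin{itemize}
\item Type $\Ty2$ if all large blocks are $2$-blocks;
\item Type $\Ty3$ if all blocks have size at most $3$, there is a $3$-block, and no chain has two of them;
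\item Type $\Ty4$ if one chain begins with a $4$-block and all other large blocks are $2$-blocks;
\item Type $\Ty5$ if one chain is a single $5$-block and every other chain is a single $2$-block.
\end{itemize}
By Lemma \ref{LemBlocks}(ii) and (iii), Types $\Ty1,\dots,\Ty5$ have the kinds $\hyp,\,-,\,0,\,+,\,+$ respectively.

\begin{prop}\label{PropLower}
Every triple $(\cP,\cM,\cK)$ described in Theorem \ref{ThmMain}(c) is realized by a pair that has one of the five Types.
\end{prop}

\begin{proof}
We read off $\cP$ and $\cM$ from Lemma \ref{LemBlocks}(i). Write $\cP=\{k_1,\dots,k_r\}$ with $k_r=\cM-1$. The order of the other entries is ours to choose.

\textbf{Kind $\hyp$.} If $\cP^\circ=\emptyset$, use $r-1$ blocks of size $1$. If $\cP^\circ$ is $\{k\}$ or $\{k,k\}$, use one block of size $k-1$ or $2k-1$ respectively, and one $1$-block for each entry $1$. Put the $1$-blocks on the right if $k_r=1$, and on the left otherwise. This has Type $\Ty1$.

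\textbf{Kind $-$.} All $k_i$ are odd. Take all $m_i=1$, and fill the $i$th gap with $(k_i-1)/2$ blocks of size $2$. As $\cP^\circ$ is not $\emptyset$ or $\{3\}$, there are at least two $2$-blocks. This has Type $\Ty2$.

\textbf{Kind $+$.} Start from the previous pair. As $\cP^\circ$ is also not $\{5\}$ or $\{3,3\}$, it has at least three $2$-blocks. If some $k_i\geq5$, replace the first two $2$-blocks of the $i$th gap by a $4$-block. This has Type $\Ty4$. Otherwise $\cP^\circ$ consists of at least three $3$'s, and we may take $k_1=k_2=3$. Replace the first three blocks, of sizes $2,1,2$, by a $5$-block. This has Type $\Ty5$. Neither replacement changes any $k_i$.

\textbf{Kind $0$.} Order the list so that its even entries are consecutive, and group them into adjacent couples. Take $m_i=3$ if $k_i,k_{i+1}$ is a couple, and $m_i=1$ otherwise. Fill the $i$th gap with $\lfloor(k_i-1)/2\rfloor$ blocks of size $2$. As $\cP^\circ\ne\{2,2\}$, there are at least two large blocks. This has Type $\Ty3$.
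\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The invariants are constant on classes by Proposition \ref{PropInvariant}. By Proposition \ref{PropStandard} and Lemma \ref{LemDictionary}(i), $\cP$ is always admissible and $\cM-1$ is always one of its entries. Fix such $\cP$ and $\cM$. Proposition \ref{PropLower} gives $N(\cP)$ Rauzy Classes of different kinds, and by Proposition \ref{PropUpper} there are no others. This proves (a) and (c).

For (b), take two pairs with the same $\cP$ and $\cK$. We may assume that they are standard. By Lemma \ref{LemDictionary}(i) and (iii), changing the marked letter of one of them makes the values of $\cM$ agree, without leaving its Extended Rauzy Class. Now (a) applies.
\end{proof}

We end by recovering the classification in the form given in \cite{Fic}.

\begin{cor}\label{CorTypes}
Each Rauzy Class contains a piece-wise order reversing pair that has one of the five Types. Pairs of different Types lie in different Extended Rauzy Classes. Two pairs with the same Type and the same $\cP$ lie in one Extended Rauzy Class, and they lie in one Rauzy Class if they also have the same $\cM$.
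\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{ThmMain} and Proposition \ref{PropLower}. The Type determines the kind, which gives the third. The kind determines the Type, except that Types $\Ty4$ and $\Ty5$ both have kind $+$. By Lemma \ref{LemBlocks}(i), $\cP$ has an entry at least $5$ for Type $\Ty4$ and none for Type $\Ty5$. This gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} P.~Apisa and J.~Aygun, \emph{Components of strata of $k$-differentials and their orbit closures}, arXiv:2604.26177 (2026).

\bibitem{AV} A.~Avila and M.~Viana, \emph{Simplicity of Lyapunov spectra: proof of the Zorich-Kontsevich conjecture}, Acta Math. 198 (2007), 1--56.

\bibitem{Boi12} C.~Boissy, \emph{Classification of Rauzy classes in the moduli space of Abelian and quadratic differentials}, Discrete Contin. Dyn. Syst. 32 (2012).

\bibitem{Cuy} H.~Cuypers, \emph{Line graphs of multi-graphs and the forbidden graph $E_6$}, preprint (2021).

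\bibitem{Del} V.~Delecroix, \emph{Cardinality of Rauzy classes}, Ann. Inst. Fourier 63 (2013), 1651--1715.

\bibitem{DM} Q.~De Mourgues, \emph{A combinatorial approach to Rauzy-type dynamics II: the labelling method and a second proof of the KZB classification theorem}, arXiv:1801.05973 (2018).

\bibitem{DS} Q.~De Mourgues and A.~Sportiello, \emph{A combinatorial approach to Rauzy-type dynamics I: permutations and the Kontsevich--Zorich--Boissy classification theorem}, arXiv:1705.01641 (2017).

\bibitem{Fic} J.~Fickenscher, \emph{A combinatorial proof of the Kontsevich-Zorich-Boissy classification of Rauzy classes}, Discrete Contin. Dyn. Syst. 36 (2016); arXiv:1212.6742.

\bibitem{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem{Rau} G.~Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. 34 (1979), 315--328.

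\bibitem{Sev} A.~Seven, \emph{Orbits of groups generated by transvections over $\mathbb F_2$}, arXiv:math/0303098 (2003).

\bibitem{Vee} W.~A.~Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982), 201--242.

\bibitem{Zor} A.~Zorich, \emph{Explicit Jenkins-Strebel representatives of all strata of Abelian and quadratic differentials}, J. Mod. Dyn. 2 (2008), 139--185.

\end{thebibliography}

\end{document}
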